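# A short proof that the Borel singularities of the Heisenberg heat kernel are the complex actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang proved that the nonzero singularities of the Borel transform of the small-time Heisenberg heat expansion are exactly the differences between the complex geodesic actions and the minimal action. We give a shorter proof, based on a Riccati identity, one count of roots, and the fact that analytic continuation can be tested on simple paths. It treats generic, resonant and horizontal endpoints together, in every dimension.

## 1. The theorem

On $H^n=\mathbb R^{2n}\times\mathbb R$ consider the sub-Laplacian $\frac12\sum_j(\partial_{x_j}+(Jx)_j\partial_y)^2$, where $J$ acts on each coordinate pair by $(x_1,x_2)\mapsto(x_2,-x_1)$. Fix an endpoint $(x,y)$ with $a=|x|^2/2>0$. By symmetry assume $y\ge0$. Put
$$C=\frac ya,\qquad F(q)=yq+aq\cot q,\qquad W(q)=\frac q{\sin q}.$$
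The functions $F$ and $W$ are holomorphic on $U=\mathbb C\setminus\{\pm\pi,\pm2\pi,\dots\}$, and $W$ has no zeros. The heat kernel is [G, H]
$$p_t=(2\pi t)^{-n-1}\int_{\mathbb R}e^{-F(-i\tau)/t}\,W(-i\tau)^n\,d\tau. \tag{1}$$

On $(-\pi,\pi)$, $F$ has a unique critical point $q_0$, a nondegenerate maximum (see §3). Its value $A_1$ is the minimal action. For small $\xi>0$, let $q_\pm(\xi)$ be the two roots of $F(q)=A_1+\xi$ near $q_0$, with $\pm\operatorname{Im}q_\pm>0$. They are the values of one holomorphic function at $\pm\sqrt\xi$. Hence
$$\rho(\xi):=iW(q_-)^nq_-'-iW(q_+)^nq_+'=\xi^{-1/2}G(\xi),$$
where $G(\xi)=\sum r_k\xi^k$ is holomorphic at $0$. The classical saddle-point expansion of (1) is
$$p_t\sim(2\pi t)^{-n-1}t^{1/2}e^{-A_1/t}S(t),\qquad S(t)=\sum r_k\Gamma(k+\tfrac12)t^k.$$
We study the Borel transform $\widehat S(\xi)=\sum r_k\Gamma(k+\frac12)\xi^k/k!$.

Let $\Sigma$ be the set of actions of the complex normal geodesics from the identity to $(x,y)$, and put $\Omega=\Sigma-A_1$. Let $\theta_1<\theta_2<\cdots$ be the positive roots of $\tan\theta=\theta$. A critical value of $F$ is *Morse* or *cubic* if $F$ has local degree $2$ or $3$, respectively, at the critical points over it.

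A *path* is a polygonal line $\gamma:[0,1]\to\mathbb C$ that leaves $0$ along the positive axis. For analytic continuation this is no loss of generality. A path is *simple* if it is injective, and it *avoids* a set $E$ if $\gamma((0,1])\cap E=\emptyset$. A *path to* $\omega$ ends at $\omega$ and satisfies $\gamma((0,1))\cap\Omega=\emptyset$. The lateral paths $\Gamma_\pm$ follow the positive axis, passing above ($+$) or below ($-$) each intermediate point of $\Omega$ by a small detour.

**Theorem.** *Let $n\ge1$, $a>0$ and $y\ge0$. Then $\Sigma$ is the set of critical values of $F$, and it is closed and discrete. Every action is Morse, except that for $C=\theta_j$ the action $a+y\theta_j$ is cubic. Moreover:*

**(a)** *$G$ and $\widehat S$ continue analytically along every path avoiding $\Omega$.*

**(b)** *For every $\omega\in\Omega\setminus\{0\}$ there is a simple path to $\omega$ at whose end*
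$$\widehat S=\begin{cases}h_0+h_1\log(\omega-\xi)&\text{if }A_1+\omega\text{ is Morse},\\ h_0+h_1(\omega-\xi)^{-1/6}+h_2(\omega-\xi)^{1/6}&\text{if }A_1+\omega\text{ is cubic}.\end{cases}\tag{2}$$
*Here the $h_j$ are holomorphic at $\omega$, and $h_1(\omega)\ne0$. Along the same path, $\rho$ and $G$ have leading exponent $-1/2$ in the Morse case and $-2/3$ in the cubic case.*

**(c)** *If $\omega\in\Omega$ is positive, both lateral paths to $\omega$ have the properties in* (b).

In particular,
$$\operatorname{Sing}_{\Gamma_\pm}\widehat S=(\Sigma-A_1)\cap(0,\infty),\qquad \bigcup_{\mathfrak p}\operatorname{Sing}^*_{\mathfrak p}\widehat S=(\Sigma-A_1)\setminus\{0\},$$
where $\operatorname{Sing}^*_{\mathfrak p}$ is the set of nonzero singularities reached along $\mathfrak p$. The same holds for $G$. This is the whole of Theorem A of [T], including its horizontal and higher-dimensional cases.

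## 2. Previous work and what is new

Formula (1) is due to Gaveau and Hulanicki. Its relation to complex Hamiltonian mechanics was developed by Beals, Gaveau and Greiner [BGG]. Kontsevich proposed that Borel singularities of heat expansions should reflect complex geodesics; see [LLT] for the Riemannian setting.

The theorem is due to Tang [T], whose proof is the only one I know. The contribution of this note is a simpler proof.

| Step in [T] | Replacement here |
|---|---|
| Asymptotics of the remote critical points by a contraction argument, and uniform localization of all remote inverse branches (3.5, 3.10) | One inequality from a Riccati identity (Lemma 1) |
| Trigonometric case analyses for the reality and order of critical values (3.3, 3.4, part of 3.6) | One count of roots (Lemma 2) |
| Parametric cubic normal form and cubic transport matrices (3.17, 3.18) | Distinct roots of unity have nonzero difference (Lemma 4) |
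| A second analysis in the variable $\tau^2$ for $y=0$ (6.1, 6.2) | Not needed |

The reduction to simple paths (Lemma 5) is also new in this proof. The passage from $\rho$ to $\widehat S$ in [T, 3.15] uses that only the last piece of an Abel contour is singular. This is clear on simple paths, but on other paths earlier pieces can be pinched as well (§6). We show that simple paths already reach every singularity.

From [T] I keep the density $\rho$, its Abel transform, the use of connectedness, the sum of roots in Lemma 3, and the idea of following one root along the real axis. The Riccati identity also appears in [T, 4.4], where it is used for growth along rays. Dragging a contour by an isotopy, as in Lemma 5, is a standard device in resurgence theory; see [S].

No result of these papers is used in the proof. Theorems B and C of [T], on Stokes matrices and large-order asymptotics, are separate results and are not treated here.

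## 3. The phase and its inverse branches

Dividing $F$, $\xi$ and $t$ by $a$, we assume $a=1$, so that $F=Cq+q\cot q$. Differentiation gives the Riccati identity
$$qF'=F-W^2=F-q^2-(F-Cq)^2. \tag{3}$$

**Actions are critical values.** Complex normal geodesics are the unit-time trajectories of the Hamiltonian $\frac12(p+\lambda Jx)\cdot(p+\lambda Jx)$. Here the dot product is bilinear and $\lambda=p_y$ is a complex constant. The equations are $\ddot x=2\lambda J\dot x$ and $\dot y=Jx\cdot\dot x$. With $v=\dot x(0)$, the action is $\frac12v\cdot v$, and
$$x(s)=\frac{\sin\lambda s}{\lambda}e^{\lambda sJ}v,\qquad \dot y(s)=\frac{\sin^2\lambda s}{\lambda}\,v\cdot v.$$
The condition $x(1)=x\ne0$ means that $\lambda\in U$ and $v=W(\lambda)e^{-\lambda J}x$. The action is then $W(\lambda)^2$, and $y(1)=\lambda/\sin^2\lambda-\cot\lambda=C-F'(\lambda)$. So the trajectory reaches the endpoint exactly when $F'(\lambda)=0$. By (3), its action is then $F(\lambda)$.

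**Lemma 1.** *The set $\Sigma$ is closed and discrete. Every local inverse of $F$ continues along every polygonal line in $\mathbb C\setminus\Sigma$. If the line meets $\Sigma$ only at its final point, the inverse has a limit in $U$ there.*

*Proof.* If $|F(q)|\le M$, then (3) gives $qF'(q)=-(1+C^2)q^2+O_M(1+|q|)$. So for each $M$ there is an $R$ such that
$$|F(q)|\le M,\quad |q|\ge R\quad\Longrightarrow\quad|F'(q)|\ge1.$$
The critical points with $|F|\le M$ therefore lie in a compact subset of $U$, and there are finitely many.

Let $q(s)$, $s<s_*$, lift an initial part of a line $X(s)$ with $|X|\le M$. Wherever $|q|\ge R$ we have $|\dot q|\le|\dot X|$, so $q$ is bounded. Its cluster set as $s\to s_*$ is connected, contains no pole, and lies in the discrete set $F^{-1}(X(s_*))$. Hence it is a single point. If $X(s_*)\notin\Sigma$, the inverse function theorem extends the lift past $s_*$. ∎

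**Degenerate critical points.** We have $F''=2(q\cot q-1)/\sin^2q$ and $F''(0)=-2/3$. At any complex zero of $F''$, substituting $\cot q=1/q$ gives
$$F=Cq+1,\qquad F'=C-q,\qquad F'''=-2q/\sin^2q\ne0. \tag{4}$$
So a degenerate critical point occurs only at $q=C=\theta_j$, and it is cubic.

**The real graph.** The function $q\cot q$ is even, and its derivative is negative for $q>0$. Put $I_k=(k\pi,(k+1)\pi)$ for $k\ge1$. We describe the graph of $F$ and define intervals of values $T_k$, called *windows*.

* On $(-\pi,\pi)$ we have $F''<0$, and $F\to-\infty$ at both ends. Put $T_0=(-\infty,A_1]$.
* On $-I_k$ we have $F'>0$, and $F$ runs from $-\infty$ to $+\infty$.
* On $I_k$, $F$ runs from $+\infty$ to $-\infty$. Its derivative rises from $-\infty$ to $F'(\theta_k)=C-\theta_k$ and then falls to $-\infty$.
  * If $\theta_k<C$, there is a local minimum value $B_k$ followed by a local maximum value $A_{k+1}$. Put $T_k=[B_k,A_{k+1}]$.
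  * If $\theta_k=C$, put $T_k=\{F(\theta_k)\}$.
  * If $\theta_k>C$, there is no window $T_k$.

Let $X$ be real and count the roots of $F=X$ with multiplicity. There is one in each interval $\pm I_k$, and there are two more real roots for each window containing $X$.

**Lemma 2.** *The windows are disjoint and occur in increasing order of $k$. If a real $X$ lies in no window, then $F=X$ has exactly one root in the upper half-plane, and this root is simple. The real critical values are the endpoints of the windows, and each has exactly one critical point over it.*

*Proof.* The roots of $F=X$ are the zeros of the entire function
$$\frac{F-X}{W}=(C\sin q+\cos q)-X\frac{\sin q}{q}.$$
Take a large integer $N$ and the square $|\operatorname{Re}q|,|\operatorname{Im}q|\le N\pi$. On its vertical sides $\cot q=-i\coth(\operatorname{Im}q)$, and on its horizontal sides $\cot q$ is close to $\mp i$. So on the boundary $|C+\cot q|\ge\frac12>|X/q|$, and the first term dominates the second. At $q=\pm N\pi$ this domination is immediate. By Rouché's theorem the square contains $2N$ roots.

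If $X$ lies in $w$ windows, then $2N-2+2w$ of these roots are real. Hence **there are exactly $2-2w$ nonreal roots**.

It follows that $w\le1$. Nonreal roots come in conjugate pairs, so they are simple. Thus every critical point over a real value is one of the real points listed above. Finally, $T_k$ contains $F(\theta_k)=C\theta_k+1$ for $k\ge1$, which gives the order. ∎

The real actions are therefore $A_1<B_1<A_2<\dots<B_m<A_{m+1}$, where $m=\#\{k:\theta_k<C\}$. They are followed by the cubic action if $C=\theta_{m+1}$.

**Lemma 3.** *If two critical points $c\ne c'$ have the same value $D$, then $C=0$ and $c'=-c$.*

*Proof.* By (3), $c$ and $c'$ are the two roots of $q^2+(D-Cq)^2=D$. So $c+c'=2CD/(1+C^2)$, which settles the case $C=0$.

Suppose $C>0$. At a critical point, $W^2=F=W\cdot(C\sin q+\cos q)$. With $\beta=\arctan C$, this gives
$$0\ne D=(C\sin q+\cos q)^2=(1+C^2)\cos^2(q-\beta)\qquad(q=c,c').$$
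Hence $c-c'\in\pi\mathbb Z$ or $c+c'\in2\beta+\pi\mathbb Z$. In the first case $D/c=C+\cot c=D/c'$, which is impossible. In the second case $D$ is real, contradicting Lemma 2. ∎

This proves the assertions of the theorem that precede (a). By Lemma 1, the germs $q_\pm$, $\rho$ and $G$ continue along every path avoiding $\Omega$.

**Lemma 4.** *Follow $q_\pm$ along a path to $\omega\in\Omega\setminus\{0\}$. Suppose that at least one of them tends to a critical point $c$, of local degree $d$. Then*
$$\rho=z^{1-d}g(z),\qquad z=(\omega-\xi)^{1/d}, \tag{5}$$
*with $g$ holomorphic at $0$ and $g(0)\ne0$.*

*Proof.* Choose a local coordinate $Q$ with $Q(0)=c$ and $F(Q(z))=F(c)-z^d$. The inverse branches at $c$ are $q=Q(\zeta z)$ with $\zeta^d=1$. They satisfy
$$W(q)^nq'=\zeta z^{1-d}\varphi(\zeta z),\qquad \varphi=-\tfrac1d\,W(Q)^nQ',\qquad\varphi(0)\ne0. \tag{6}$$

If $C=0$, then $q_+=-q_-$. So $\rho=2iW(q_-)^nq_-'=-2iW(q_+)^nq_+'$, and (5) follows.

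If $C>0$, Lemmas 1 and 3 show that the other branch tends either to a regular point or to $c$. In the first case its contribution is holomorphic. In the second case the two branches, being distinct, correspond to roots of unity $\zeta_+\ne\zeta_-$. Then $g(0)=i(\zeta_--\zeta_+)\varphi(0)\ne0$. ∎

## 4. Simple paths

**Lemma 5.** *Let $E\subset\mathbb C$ be closed and contain $0$. If a holomorphic germ at $0$ continues along every simple path avoiding $E$, then it continues along every path avoiding $E$.*

*Proof.* Let $\gamma$ avoid $E$. We construct a continuous family of simple paths $\eta_s$ that avoid $E$ and end at $\gamma(s)$.

For $s$ up to a small $s_0>0$, take $\eta_s=\gamma|_{[0,s]}$. Subdivide $[s_0,1]$ so that each $\gamma([s_j,s_{j+1}])$ lies in the interior of a closed triangle $\Delta_j$ disjoint from $E$. Cut $\Delta_j$ into three triangles with common apex $\gamma(s_j)$. For $s\in[s_j,s_{j+1}]$, let $H_s$ be the homeomorphism of $\mathbb C$ that is the identity outside $\Delta_j$, is affine on these three triangles, and moves the apex to $\gamma(s)$. Put $\eta_s=H_s\circ\eta_{s_j}$.

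The germ continues along each $\eta_s$. A chain of discs that continues it along one $\eta_s$ also works for all nearby $s$. So the terminal germs form a continuation along $\gamma$. ∎

**Lemma 6.** *The germ $\widehat S$ continues along every simple path avoiding $\Omega$. If (5) holds at the end of a simple path to $\omega$, with $d=2$ or $3$, then the corresponding case of (2) holds there.*

*Proof.* If $\gamma$ is simple, $\gamma(s)-\gamma(\sigma)$ has no zero on the convex set $0\le\sigma<s\le1$. It therefore has a continuous square root there, positive for small $s$. Using this root, consider
$$\frac1{\sqrt\pi}\int_{\gamma|_{[0,s]}}\frac{\rho(u)\,du}{\sqrt{\xi-u}},\qquad\xi=\gamma(s). \tag{7}$$
For small $s$ this equals $\widehat S(\xi)$, by Euler's beta integral.

Fix $s_0>0$, and split the contour at a point $b$ slightly before $\gamma(s_0)$. The first part does not contain $\gamma(s_0)$, so its integral is holomorphic in $\xi$ near $\gamma(s_0)$. If $\rho$ is holomorphic at $\gamma(s_0)$, the second part can be straightened. It gives
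$$\sqrt{(\xi-b)/\pi}\int_0^1\rho\bigl(b+v(\xi-b)\bigr)(1-v)^{-1/2}\,dv,$$
which is also holomorphic there. So (7) continues $\widehat S$ along $\gamma$.

Now let $\gamma(s_0)=\omega$ be the endpoint. On the second part put $u=\omega+v(b-\omega)$ and $\xi=\omega+\delta(b-\omega)$. Sort the powers of $z$ in (5) by their residues modulo $d$. The holomorphic part of $\rho$ contributes a holomorphic function, as above. Up to a nonzero constant, what remains is a sum of integrals
$$\int_\delta^1\frac{v^{\alpha-1}f(v)}{\sqrt{v-\delta}}\,dv,$$
with $\alpha=\frac12$ if $d=2$, and $\alpha=\frac13,\frac23$ if $d=3$. For $b$ close to $\omega$, each $f=\sum f_jv^j$ is holomorphic in $|v|<2$. Moreover $f_0\ne0$ when $\alpha=1/d$.

The substitution $v=\delta w$ shows that the integral over $[\delta,2\delta]$ is $\delta^{\alpha-1/2}$ times a holomorphic function. Write $(1-u)^{-1/2}=\sum e_ku^k$, where $e_0=1$ and $0<e_k\le1$. The integral over $[2\delta,1]$ is
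$$\sum_{j,k\ge0}f_je_k\,\frac{\delta^k-2^{-k}(2\delta)^{\alpha-1/2+j}}{\alpha-\frac12+j-k},$$
where a fraction with zero denominator stands for $-\delta^k\log2\delta$. The nonzero denominators have modulus at least $1/6$, so the series converge absolutely for small $\delta$. Zero denominators occur only for $\alpha=\frac12$ and $j=k$. This proves the form (2).

It remains to check that $h_1(\omega)\ne0$. For $\alpha=\frac12$, the coefficient of $\log\delta$ at $\delta=0$ is $-f_0\ne0$. For $\alpha=\frac13$, put $v=\delta w$. By dominated convergence, $\delta^{1/6}$ times the integral tends to $f_0\int_1^\infty w^{-2/3}(w-1)^{-1/2}dw\ne0$. ∎

## 5. Proof of the theorem

**(a)** For $G$ this follows from Lemma 1. For $\widehat S$ it follows from Lemma 6 and Lemma 5 with $E=\Omega$.

**(b)** Let $c$ be a critical point over $A_1+\omega$. The set $F^{-1}(\Sigma)$ is closed and discrete in $U$, so its complement is connected. Inside this complement, join $q_+(\varepsilon)$, for a small $\varepsilon>0$, to a point near $c$. Apply $F-A_1$, approximate the image by a polygonal line, and add segments from $0$ and to $\omega$. We obtain a path to $\omega$ along which $q_+\to c$. By Lemma 4, $G$ is unbounded along it.

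This path avoids $E=\Omega\setminus\{\omega\}$. By Lemma 5 there is a *simple* path avoiding $E$ along which $G$ cannot be continued. By (a) it meets $\omega$, necessarily just once.

If both $q_\pm$ tended to regular points at that moment, they would continue through $\omega$, and then to the end of the path by Lemma 1. So would $G$, a contradiction. Hence one of them tends to a critical point. Stop the path at $\omega$ and apply Lemmas 4 and 6.

**(c)** Lateral paths are simple, and complex conjugation exchanges $(\Gamma_+,q_+)$ with $(\Gamma_-,q_-)$. By Lemmas 2, 4 and 6, it suffices to show that along $\Gamma_+$ the root $q_+$ tends to a critical point at every endpoint of every window $T_k$, $k\ge1$.

Write $X=A_1+\xi$. By Lemma 2 and the inverse function theorem, the unique upper root of $F=X$ is an inverse branch on each gap between windows. On the first gap it is $q_+$. Suppose inductively that it is $q_+$ on the gap before $T_k$.

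Let $c$ be the critical point over the left endpoint of $T_k$. It is a local minimum or a cubic point. In both cases $F=X$ has nonreal roots near $c$ for $X$ slightly below $F(c)$. By uniqueness, $q_+\to c$. If $c$ is cubic, $T_k$ is the last window and we are done.

Otherwise, the upper detour turns $X-B_k$ clockwise by a half-turn, so it turns the local Morse coordinate clockwise by a quarter-turn. Thus $q_+$ moves from above $c$ to the real axis on the right of $c$. It then follows the increasing part of the graph and approaches the local maximum, of value $A_{k+1}$, from the left. The next detour is another clockwise quarter-turn, which takes $q_+$ into the upper half-plane. So $q_+$ is the upper root on the next gap, completing the induction. ∎

## 6. Two complements

Neither is needed for the theorem.

**All other branches.** *Along any path to $\omega\in\Omega\setminus\{0\}$, the germ $\widehat S$ is either holomorphic at $\omega$ or has the form (2) with $h_1(\omega)\ne0$.*

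Let $[b,\omega]$ be the last edge. By the proof of Lemma 5, the germ at $b$ is given by (7) on a simple path. We may assume that this path crosses $(b,\omega)$ transversally, at finitely many points $b_j$. As $\xi$ moves from $b$ towards $\omega$, it drags a loop out of each strand it crosses. Collapse these loops onto the segment. The square root changes sign around $\xi$, so the $j$th loop contributes
$$\pm\frac2{\sqrt\pi}\int_{b_j}^\xi\frac{\rho_j(u)\,du}{\sqrt{\xi-u}},$$
where $\rho_j$ is a branch of $\rho$. The fixed parts of the contour contribute functions holomorphic at $\omega$.

So the local computation of Lemma 6 applies, with $\rho$ replaced by an integer combination of its branches. By Lemma 3 and (6), this combination is a holomorphic function plus $i\sum_\zeta m_\zeta\,\zeta z^{1-d}\varphi(\zeta z)$, with $m_\zeta\in\mathbb Z$. (For $C=0$, replacing $q$ by $-q$ only changes the sign of $W(q)^nq'$.) If $\sum m_\zeta\zeta\ne0$, it has the form (5). Otherwise all the $m_\zeta$ are equal, since $d$ is $2$ or $3$, and the sum is holomorphic in $z^d=\omega-\xi$. ∎

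**Divergence and horizontal summation.** The entire function $F'(q)\sin^2q=C\sin^2q+\sin q\cos q-q$ has order one and grows exponentially in both imaginary directions. So it is not a polynomial times an exponential, and by Hadamard's factorization theorem it has infinitely many zeros. Its nonzero zeros are critical points, so $\Omega$ is infinite by Lemma 3. By (b), $\widehat S$ is not entire. Hence $S$ diverges and has Gevrey order exactly one.

If $y=0$, the only window is $T_0$, so $\Omega\cap\mathbb R=\{0\}$. For $\xi>0$ we have $q_\pm=\pm i\tau$, where $\tau>0$ solves $\tau\coth\tau=1+\xi$. Thus $\rho>0$, and the integral in (1) equals $e^{-A_1/t}\int_0^\infty e^{-\xi/t}\rho(\xi)\,d\xi$. Applying Tonelli's theorem to (7) gives
$$p_t=(2\pi t)^{-n-1}t^{-1/2}e^{-A_1/t}\int_0^\infty e^{-\xi/t}\,\widehat S(\xi)\,d\xi\qquad(t>0).$$
So Borel summation is exact at horizontal endpoints. This recovers the remaining assertions of [T, Theorem 6.2].
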